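# One stack, run forwards and backwards: a short proof of the Cain–Maltcev theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cain and Maltcev proved that every monoid presented by a confluent context-free monadic rewriting system is word-hyperbolic. We give a self-contained proof with one short lemma. A shift-reduce parser with one extra kind of move computes exactly the descendants of its input. Running it forwards and then backwards recognises the multiplication table. We also give a short proof that Cain and Maltcev's example has no word-hyperbolic structure with uniqueness.

## 1. Introduction

Let $A$ be a finite alphabet and $\varepsilon$ the empty word. A set of rules $R\subseteq A^*\times A^*$ defines rewriting steps $x\ell y\to xry$, for $(\ell,r)\in R$ and $x,y\in A^*$. If $u\to^*p$, then $p$ is a *descendant* of $u$ and $u$ is an *ancestor* of $p$. The system is *confluent* if any two descendants of a word have a common descendant.

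Following Duncan and Gilman [6], a *word-hyperbolic structure* for a monoid $M$ generated by $A$ consists of a regular language $L\subseteq A^*$ that maps onto $M$, together with its multiplication table
$$T(L)=\{u\#_1v\#_2w^{\rm rev} : u,v,w\in L,\ uv=_Mw\},$$
which is required to be context-free. Here $\#_1,\#_2$ are new symbols and $w^{\rm rev}$ is the reverse of $w$. The structure has *uniqueness* if $L$ maps bijectively onto $M$.

**Theorem 1.** *Let $R\subseteq A^*\times(A\cup\{\varepsilon\})$ be confluent, and suppose that $D_r=\{\ell:(\ell,r)\in R\}$ is context-free for each $r\in A\cup\{\varepsilon\}$. Then $(A^*,T(A^*))$ is a word-hyperbolic structure for $M=\langle A\mid R\rangle$.*

This is the main theorem of Cain and Maltcev [5, Theorem 3.1]. Their statement also assumes that the rules reduce length, which we do not need.

### Previous proofs

Cain and Maltcev construct a grammar for the word problem $\{u\#v^{\rm rev}:u=_Mv\}$. They eliminate empty productions, make two decorated copies of the alphabet and of the grammars, attach them to a palindrome grammar, and add insertion productions for the erasing rules. They verify the construction in five lemmas and then obtain the table by closure properties. Brough, Cain and Pfeiffer [4] note that the construction is effective.

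The shortest other route I know uses the theorem of Book, Jantzen and Wrathall [3, Theorem 2.2]: under a context-free monadic system, the ancestors of a context-free language form a context-free language. Nyberg-Brodda [9, §2] derives a two-sided version, for "bipartisan ancestors". Applying it to $\{p\#p^{\rm rev}:p\in A^*\}$, with $R$ on the left and its reversal on the right, gives the word problem. This deduction is short because the ancestor theorem contains the difficulty. Written out, the route has four stages:

1. closure of the context-free languages under nested iterated substitution (Král [8]);
2. expression of ancestry, including erasing rules, by such a substitution;
3. separation of the two sides of $\#$;
4. passage from the word problem to the table.

### What is new

The contribution is the proof. We write down a three-state pushdown automaton for the table itself and check it with one lemma. The proof uses no ancestor or substitution theorem, no closure property of context-free languages, no normal form for grammars, and no rearrangement of derivations. Erasing rules need no separate construction, and the reversed word needs no separate argument.

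Two classical ideas are used: the nondeterministic shift-reduce parser [1, §2.5], and performing string reductions on a stack, as in [2, 3]. Our observation is that the two can share one stack with no coordination at all.

Section 3 simplifies the other result of [5], the negative answer to Duncan and Gilman's question about uniqueness.

## 2. Proof of Theorem 1

We use two textbook facts.

* If $R$ is confluent, then $u=_Mw$ if and only if $u$ and $w$ have a common descendant. Indeed, confluence makes "having a common descendant" transitive, so it is the equivalence relation generated by $\to$.
* Nondeterministic pushdown automata accept only context-free languages [1, §2.5], [7, Chapter 5]. Our automata have finitely many transitions. Each reads at most one letter and replaces a specified word on top of the stack by another, either of which may be empty. They start with an empty stack and accept in a final state with an empty stack. A bottom marker and intermediate states convert this to the model that pops one symbol at a time.

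Take the disjoint union of grammars for the languages $D_r$. This gives one context-free grammar $G$, with terminals $A$ and nonterminals $N$, in which a nonterminal $S_r$ generates $D_r$ for each $r\in A\cup\{\varepsilon\}$. Write $\Rightarrow^*$ for derivation in $G$.

Let $P$ be the following stack machine. Its stack is a word over $A\cup N$, with the top on the right. It may make any applicable move at any time.

| Move | Reads | Effect on the stack | One move for each |
|---|---|---|---|
| shift | $a$ | $\gamma\mapsto\gamma a$ | $a\in A$ |
| parse | nothing | $\gamma\beta\mapsto\gamma X$ | production $X::=\beta$ of $G$ |
| rewrite | nothing | $\gamma S_r\mapsto\gamma r$ | $r\in A\cup\{\varepsilon\}$ |

**Lemma.** *Let $u,p\in A^*$. Then $u\to^*p$ if and only if some run of $P$ reads $u$ and takes the empty stack to $p$.*

*Proof.* **Only if.** If a symbol $X$ derives $\ell\in A^*$, then $P$ can read $\ell$ with the net effect of appending $X$ to any given stack. This follows by induction on the derivation tree: shift a letter, and for a nonterminal append its children in order and then parse. Taking $X=S_r$ and finishing with a rewrite move, we obtain:

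$$\text{for each }(\ell,r)\in R,\ P\text{ can read }\ell\text{ with the net effect of appending }r.\tag{$*$}$$

Now induct on the number of steps in $u\to^*p$. If there are none, shift every letter. Otherwise $u=x\ell y\to xry\to^*p$, and by induction some run reads $xry$ and produces $p$. This run reads $x$, then shifts $r$ (which means making no move if $r=\varepsilon$), and then reads $y$. Replace its middle part by $(*)$, which has the same effect on the stack. The new run reads $u$ and produces $p$.

**If.** Every run from the empty stack has the following invariant:

> The input read so far has a descendant $z\in A^*$ that the current stack derives in $G$.

Initially take $z=\varepsilon$. After shifting $a$, replace $z$ by $za$. After a parse move, keep $z$, since $\gamma X\Rightarrow\gamma\beta$. Before a rewrite move we have $\gamma S_r\Rightarrow^*z$, so $z=x\ell$ with $\gamma\Rightarrow^*x$ and $\ell\in D_r$. Replace $z$ by its descendant $xr$, which $\gamma r$ derives.

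At the end the stack is $p\in A^*$, which derives only itself. Hence $u\to^*p$. ∎

*Proof of Theorem 1.* Let $P'$ be a copy of $P$ in which the nonterminals are renamed to form a set $N'$ disjoint from $A\cup N$. To make a move *backwards* is to read the same letter, or nothing, while undoing its effect on the stack. For example, a backward shift reads $a$ and pops $a$.

Define a pushdown automaton with initial state $0$, a state $1$, and final state $2$.

* In states $0$ and $1$ it makes the moves of $P$.
* In state $2$ it makes the moves of $P'$ backwards.
* For $i=1,2$, reading $\#_i$ takes it from state $i-1$ to state $i$ without changing the stack.

Every accepted word has the form $u\#_1v\#_2w^{\rm rev}$ with $u,v,w\in A^*$. A backward run that reads $w^{\rm rev}$ and empties a stack $\gamma$ is exactly the time reversal of a forward run that reads $w$ and builds $\gamma$ from the empty stack. So the word is accepted if and only if, for some $\gamma$,

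$$P\text{ can build }\gamma\text{ while reading }uv,\qquad\text{and}\qquad P'\text{ can build }\gamma\text{ while reading }w.$$

Any such $\gamma$ lies in $(A\cup N)^*\cap(A\cup N')^*=A^*$. By the Lemma, the condition therefore says that $uv$ and $w$ have a common descendant. By confluence, this means $uv=_Mw$. Thus the automaton accepts exactly $T(A^*)$. ∎

The construction is effective, and for a fixed alphabet its size is linear in the size of $G$. Started in state $1$, the same automaton accepts the word problem $\{v\#_2w^{\rm rev}:v=_Mw\}$. So the proof also gives the form of the theorem recorded in [4].

## 3. Failure of uniqueness

Duncan and Gilman [6, Question 2] asked whether every word-hyperbolic monoid has a word-hyperbolic structure with uniqueness. Cain and Maltcev [5, Example 4.2] showed that the monoid below does not. Their proof uses a change-of-generators proposition, three pumping arguments that bound the size, depth and number of inserted relators, and a rational transduction. A single pumping argument, using the familiar $n!$ device, proves slightly more.

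From now on let $A=\{a,b,c,d\}$ and $D=\{ab^kc^kd:k\ge1\}$.

**Theorem 2.** *The monoid $M=\langle A\mid \ell=1\ (\ell\in D)\rangle$ is word-hyperbolic. Over any finite generating alphabet, every regular language that maps onto $M$ contains infinitely many representatives of $1$. In particular, $M$ has no word-hyperbolic structure with uniqueness.*

*Proof.* A word of $D$ contains $a$ only as its first letter and $d$ only as its last. So distinct occurrences of words of $D$ in a word are disjoint, and their deletions commute. Hence $D\times\{\varepsilon\}$ is confluent, and Theorem 1 applies.

Let $L$ be regular and map onto $M$. Replacing each generator by a fixed word over $A$ that represents it preserves regularity and the elements represented. If the resulting language has infinitely many representatives of $1$, then so does $L$. We may therefore assume $L\subseteq A^*$.

Fix a deterministic automaton for $L$, and let $n$ be at least its number of states. The word $p=ab^nc^{n+n!}d$ is irreducible, so any representative $w\in L$ of it satisfies $w\to^*p$. The rules only delete factors equal to $1$ in $M$. Hence $w$ consists of the letters of $p$, with words equal to $1$ before, between and after them. We can therefore write
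$$w=x\,y_1\cdots y_n\,z,\qquad x=_Ma,\quad y_i=_Mb,\quad z=_Mc^{n+n!}d.$$

Two of the $n+1$ prefixes $xy_1\cdots y_i$, $0\le i\le n$, lead to the same state. So some block of $j$ consecutive factors $y_i$, with $1\le j\le n$, labels a loop. Traversing this loop $n!/j$ more times gives a word of $L$, of length greater than $n$, that represents
$$ab^{n+n!}c^{n+n!}d=_M1.$$
Since $n$ can be arbitrarily large, there are infinitely many such words. ∎

Brough, Cain and Pfeiffer [4, §3] gave a short argument for a different monoid, which does not even have a context-free set of unique representatives. They send all left-hand sides to one new letter, and rely on Theorem 1 for word-hyperbolicity. Collapsing the left-hand sides to a zero instead answers Duncan and Gilman's question without using Theorem 1 at all.

**Proposition 3.** *Let $I=A^*DA^*$. The Rees quotient $Q=A^*/I$ is word-hyperbolic, but no regular language maps bijectively onto it.*

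*Proof.* Two words are equal in $Q$ exactly when they are identical or both lie in the context-free language $I$. So the table over $A^*$ is
$$\{u\#_1v\#_2(uv)^{\rm rev}:u,v\in A^*\}\ \cup\ \{u\#_1v:uv\in I\}\,\#_2\,I^{\rm rev},$$
which is context-free by the standard closure properties.

Suppose a regular language maps bijectively onto $Q$. Replacing generators by words over $A$ gives a regular subset of $A^*$ that also maps bijectively onto $Q$. This subset must be $(A^*\setminus I)\cup\{z\}$ for a single word $z\in I$. Then $I$ is regular, and hence so is $I\cap ab^*c^*d=D$, which is false. ∎
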